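# Convex Equipartitions Beyond Optimal Transport: Rigidity and Disconnectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the space of all partitions of a measure on $\mathbb R^d$ into $n$ convex cells of equal mass. Optimal transport provides a connected family of such partitions, the power diagrams, which has the homotopy type of the configuration space of $n$ points. We show that, in every dimension $d\ge3$, the whole space can be disconnected. For $d\ge4$, we exhibit a partition into eight cells which can be deformed only by moving four hyperplanes. It follows that neither the space of convex 8-partitions of $\mathbb R^d$ nor the space of convex 8-equipartitions of any positive density on $\mathbb R^d$ is homotopy equivalent to the configuration space. As an application, we cut the four-dimensional cube into 125 congruent boxes forming an isolated point among the convex partitions with equal volumes.

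**Keywords:** convex partitions, fair partitions, optimal transport, power diagrams, configuration spaces, rigidity

## 1 Introduction

Fair partition problems ask for a division of a convex body, or of a measure, into convex cells that agree in several respects at once. The best known of them, due to Nandakumar and Ramana Rao (2012), asks for $n$ convex pieces of a polygon with equal areas and equal perimeters. It was solved for prime powers $n$, with extensions to $\mathbb R^d$, by Karasev et al. (2014) and Blagojević and Ziegler (2014), and for all $n$ by Akopyan et al. (2018). Simultaneous equipartitions of $d$ measures were obtained by Soberón (2012). We refer to Ziegler (2015) for a survey.

The standard tool in this area is the *power diagram* with distinct sites $z_1,\dots,z_n$ and weights $c_1,\dots,c_n$, whose cells are
$$
\{w:\ \langle w,z_a\rangle-c_a>\langle w,z_b\rangle-c_b\ \text{ for all } b\ne a\},\qquad a=1,\dots,n. \tag{1.1}
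$$
Transporting a measure optimally to the uniform distribution on the sites selects the weights for which the cells have equal masses (Aurenhammer et al., 1998). The configuration space of the sites, whose topology is well understood, then serves as a substitute for the space of all convex equipartitions.

Much less is known about the latter space. León (2015) and León and Ziegler (2018) began the study of the spaces of all convex partitions, describing their semialgebraic structure and the cases with very few cells. Many convex partitions are not power diagrams; see, e.g., Connelly and Henderson (1980). On the other hand, for $d\ge3$, every simple face-to-face partition of $\mathbb R^d$ is one (Aurenhammer, 1987), so one might expect the others to be topologically harmless. To our knowledge, the following two basic problems have remained open:

(i) *(connectedness)* can every convex equipartition be deformed, through convex equipartitions, into a power diagram?

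(ii) *(homotopy type)* are the spaces of convex partitions and of convex equipartitions homotopy equivalent to the configuration space?

Our objective is to answer both in the negative:

(i) *(connectedness)* for every $d\ge3$ and $n\ge299$, there is a smooth positive density whose space of convex equipartitions is disconnected; for $d=4$ and $n=125$, Lebesgue measure on the cube is an example;

(ii) *(homotopy type)* for every $d\ge4$ and $n=8$, both spaces have a cohomology class of degree $4d-7$ that power diagrams do not detect, and this holds for every positive density on $\mathbb R^d$ or on a box.

Section 2 introduces the spaces and their relation to optimal transport. Section 3 constructs disconnected examples in all dimensions $d\ge3$. Section 4 presents the rigid partition and its topological consequences, and Section 5 applies it to the cube. Section 6 lists the cases that remain open. All proofs are collected in the Appendix.

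## 2 Measure transportation and convex partitions

Throughout, $K\subseteq\mathbb R^d$, $d\ge2$, is a nonempty open convex set, and $\mathfrak P(K)$ is the family of probability measures on $K$ with an a.e. positive density. Cohomology is Čech (Alexander–Spanier) cohomology with coefficients in $\mathbb Z/2$.

**Definition 2.1.** A *convex $n$-partition* of $K$ is an $n$-tuple $P=(P_1,\dots,P_n)$ of disjoint nonempty open convex subsets of $K$ covering $K$ up to a null set. It is an *equipartition* of $\mu\in\mathfrak P(K)$ if $\mu(P_a)=1/n$ for all $a$.

Denote the corresponding spaces by $\mathcal C(K,n)$ and $\mathcal E(\mu,n)$. They carry the metric $\sum_a\mu(P_a\triangle P_a')$, whose topology does not depend on $\mu$. Let $\mathcal F(d,n)$ be the space of $n$-tuples of distinct points of $\mathbb R^d$. It is connected and has finite-dimensional cohomology.

The next proposition is essentially known; see Aurenhammer et al. (1998), Karasev et al. (2014), and Blagojević and Ziegler (2014).

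**Proposition 2.2.** *Let $\mu\in\mathfrak P(K)$. Then,*

*(i) for every $z\in\mathcal F(d,n)$, exactly one equipartition $\iota(z)$ of $\mu$ is the trace on $K$ of a power diagram with sites $z$, and $\iota$ is continuous;*

*(ii) there is a continuous map $\pi:\mathcal C(K,n)\to\mathcal F(d,n)$ such that $\pi\circ\iota$ is homotopic to the identity.*

Thus $\mathcal C(K,n)$ and $\mathcal E(\mu,n)$ have at least the cohomology of $\mathcal F(d,n)$. The question is whether they have more.

## 3 Locked equipartitions

### 3.1 Six interlocking prisms

Two crossing segments determine the plane that weakly separates them, although neither contains an endpoint of the other. This is possible from dimension three on. We use it in an arrangement of six prisms along the edges of a tetrahedron, modelled on the twisted tetrahedron of Snoeyink and Stolfi (1994). Call two edges *adjacent* if they share exactly one vertex.

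**Proposition 3.1.** *Let $d\ge3$. There are affine functions $\ell_{ee'}=-\ell_{e'e}$ of the first three coordinates, indexed by pairs of adjacent edges of a tetrahedron, and finite sets $A_e\subset\mathbb R^d$ such that*

*(i) the six sets $B_e:=\{\ell_{ee'}>0\text{ for all }e'\text{ adjacent to }e\}$ are nonempty and disjoint;*

*(ii) $A_e$ lies on the boundary of $B_e$ and does not meet $\overline{B}_{e'}$ for $e'\ne e$;*

*(iii) for adjacent $e,e'$, every affine function that is nonnegative on $A_e$ and nonpositive on $A_{e'}$ is a nonnegative multiple of $\ell_{ee'}$.*

### 3.2 Disconnectedness

Suppose that the mass of $B_e$ is concentrated near $A_e$. As long as six cells reach their respective sets $A_e$, they confine each other to the prisms. None of them can then acquire mass from elsewhere, so none can give up its own.

**Proposition 3.2.** *Let $d\ge3$ and $n\ge299$. For every $K$, there is a $\mu\in\mathfrak P(K)$ with a smooth positive density such that $\mathcal E(\mu,n)$ has a nonempty open and closed subset containing no power diagram.*

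In particular, $\mathcal E(\mu,n)$ is disconnected, even after the labels of the cells are forgotten. This answers problem (i), and problem (ii) for equipartitions, for all $d\ge3$. We have not tried to optimize the number 299.

## 4 A rigid partition with eight cells

### 4.1 Definition and rigidity

From dimension four on, convexity alone can lock a partition. Consider the matrix
$$
\varepsilon=(\varepsilon_{kj})=\begin{pmatrix}0&1&-1&1\\-1&0&1&1\\1&-1&0&1\\1&1&1&0\end{pmatrix},\qquad \varepsilon\varepsilon^\top=\varepsilon^\top\varepsilon=3I .
$$

**Definition 4.1.** For nonzero affine functions $x=(x_1,\dots,x_4)$ on $\mathbb R^d$, let $\Psi(x)$ be the family of eight sets
$$
\Psi_{k,\sigma}(x):=\{w\in K:\ \sigma\varepsilon_{kj}x_j(w)>0\ \text{ for all } j\ne k\},\qquad k=1,\dots,4,\quad\sigma=\pm1 .
$$
Call $x$ *regular* if the four gradients are independent and the four functions have a common zero in $K$.

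Two distinct rows of $\varepsilon$ agree in one nonzero position and disagree in another. Hence the eight sets are disjoint. Each accounts for two of the sixteen sign vectors, so they cover $K$ up to a null set. In combinatorial terms, they form a perfect matching of $\{\pm1\}^4$ with two antipodal edges in each direction. We do not claim this pattern as new; see Filmus et al. (2023) for such subcube partitions.

Let $M=(\mathcal S^d)^4$ be the manifold of quadruples of nonzero affine functions, each taken up to a positive factor. Let $R\subset M$ be the open set of regular quadruples.

**Proposition 4.2 (Rigidity).** *For $d\ge4$, the map $\Psi$ is a homeomorphism from $R$ onto an open subset of $\mathcal C(K,8)$. This subset contains no power diagram.*

Each hyperplane $\{x_j=0\}$ carries six walls between cells. The proposition says that no small deformation can bend or break it.

### 4.2 Homotopy type

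Rigidity is a local property. It has global consequences because $\Psi$ is defined on the whole closed manifold $M$.

**Proposition 4.3.** *Let $d\ge4$, and let $K$ be a product of open intervals, bounded or not. There is a class $u\in H^{4d-7}(\mathcal C(K,8))$ such that, for every $\mu\in\mathfrak P(K)$,*

*(i) $\iota^*u=0$, while*

*(ii) the restriction of $u$ to $\mathcal E(\mu,8)$ is nonzero.*

*Consequently, neither $\mathcal C(K,8)$ nor $\mathcal E(\mu,8)$ is homotopy equivalent to $\mathcal F(d,8)$.*

For $K=\mathbb R^d$, the space $\mathcal C(K,8)$ is the one studied by León and Ziegler (2018). The result on equipartitions covers, among others, Gaussian measures and Lebesgue measure on cubes.

## 5 Application: an isolated equipartition of the cube

The measure in Proposition 3.2 is nearly atomic. Disconnectedness also occurs for ordinary volume.

Divide $K=(-5/2,5/2)^4$ into unit cubes with centres $p\in\{-2,\dots,2\}^4$, and put $\chi(q):=(-1)^q$. Whenever
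$$
(\chi(p_j))_{j\ne k}=\pm(\varepsilon_{kj})_{j\ne k}, \tag{5.1}
$$
merge the five cubes with these coordinates $p_j$, $j\neq k$, into a *rod* of direction $k$. By Section 4.1, every unit cube belongs to exactly one rod. We obtain a partition $P^*$ into 125 boxes of size $1\times1\times1\times5$.

**Proposition 5.1.** *For the uniform measure $\mu$ on this cube, $P^*$ is an isolated point of $\mathcal E(\mu,125)$.*

Since equal parallel slabs form a different equipartition, this space is disconnected. The proof needs a second-order argument, because the linearized volume constraints have a nontrivial kernel.

## 6 Conclusions

Optimal transport does not capture the topology of convex equipartitions. We have shown that (i) the space of equipartitions can be disconnected in every dimension $d\ge3$, (ii) for $d\ge4$, the spaces of partitions and equipartitions into eight cells have more cohomology than the configuration space, and (iii) the four-dimensional cube has an isolated equipartition.

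Our arguments do not cover the plane. They also leave open the homotopy type of $\mathcal C(\mathbb R^3,n)$, and whether the unconstrained spaces $\mathcal C(\mathbb R^d,n)$ are always connected.

## Appendix: Proofs

### A.1 Preliminaries

Open convex sets that differ by a null set coincide. Hence:

$(*)$ *if $P\in\mathcal C(K,n)$ and $P_a\subseteq P'_a$ for all $a$, where the $P'_a$ are disjoint open convex subsets of $K$, then $P=P'$.*

A *separator* of $(P_a,P_b)$ is an affine function positive on $P_a$ and negative on $P_b$. One always exists. We call it *normalized* if its coefficient vector has norm one. A point $p\in K$ belongs to the *wall* between $P_a$ and $P_b$ if a hyperplane through $p$ cuts some ball centred at $p$ into an open half in $P_a$ and an open half in $P_b$.

**Lemma A.** *Let $P^\nu\to P$ in $\mathcal C(K,n)$, and let $p$ belong to the wall between $P_a$ and $P_b$. Then normalized separators of $(P^\nu_a,P^\nu_b)$ converge to the unique normalized separator of $(P_a,P_b)$. Moreover, $p$ is a limit of points of $\overline{P^\nu_a}\cap\overline{P^\nu_b}$.*

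*Proof.* Every compact subset of a cell $P_c$ eventually lies in $P_c^\nu$. Indeed, a point of $P_c$ can be surrounded by $d+1$ small balls in $P_c$ such that any convex set meeting all of them contains a fixed neighbourhood of the point. Therefore every limit point of the separators weakly separates $P_a$ and $P_b$, which proves the first claim.

Let $c\ne a,b$, and suppose that points of $P_c^\nu$ tend to $p$ along a subsequence. Take their convex hulls with a fixed ball in $P_c$. Then $P_c^\nu$ eventually contains a fixed ball, which may be chosen arbitrarily close to $p$. This contradicts $P^\nu_c\to P_c$. So every small ball around $p$ is eventually covered by $\overline{P^\nu_a}$ and $\overline{P^\nu_b}$, and meets both. Being connected, it meets their intersection. ∎

### A.2 Proof of Proposition 2.2

By McCann (1995), an absolutely continuous probability measure is pushed to any given probability measure by an a.e. unique gradient of a convex function. When the target is uniform on the sites, this function equals $\max_a(\langle w,z_a\rangle-c_a)$ on $K$. This gives existence and uniqueness.

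If $z^\nu\to z$, the differences $c_a^\nu-c_b^\nu$ stay bounded, since all cells have mass $1/n$. Any limit point yields an equipartition with sites $z$. Uniqueness then gives continuity.

Let $\pi_a(P)\in P_a$ be the barycentre of the standard Gaussian measure restricted to $P_a$. It depends continuously on $P$. For $P=\iota(z)$, (1.1) gives $\langle\pi_a-\pi_b,z_a-z_b\rangle>0$ for $a\ne b$. The segment from $z$ to $\pi(\iota(z))$ therefore stays in $\mathcal F(d,n)$. ∎

### A.3 Proof of Proposition 3.1

First let $d=3$. Take a tetrahedron with barycentric coordinates $b_1,\dots,b_4$, and orient the boundary of each face $\{b_i=0\}$ cyclically. Let $\eta>0$ be small.

Each edge $e$ lies in two faces, say $i$ and $j$. For each endpoint $v$ of $e$, choose a point $p_{e,v}$ within $O(\eta)$ of $v$ as follows. Its coordinate $b_i$ is $\eta$ if $e$ enters $v$ in the orientation of face $i$, and $-\eta$ otherwise. Its coordinate $b_j$ follows the same rule for face $j$. Let $L_e$ be the line through these two points.

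Let $e,e'$ meet at $v$ and lie in face $i$. One of them enters $v$ and the other leaves it, so $b_i(p_{e,v})-b_i(p_{e',v})=\pm2\eta$. The directions of $L_e$ and $L_{e'}$ are within $O(\eta)$ of those of $e$ and $e'$. Hence there is an affine function $\ell_{ee'}=-\ell_{e'e}$ with the following properties:

- its gradient is $\pm\nabla b_i+O(\eta)$, with the sign of $b_i(p_{e,v})$;
- it is constant on $L_e$, with value $\eta+O(\eta^2)$;
- it takes the opposite constant value on $L_{e'}$.

In each of its two faces, $e$ enters one endpoint and leaves the other. The four gradients $\nabla\ell_{ee'}$ attached to $e$ therefore tend to $\nabla b_i,-\nabla b_i,\nabla b_j,-\nabla b_j$. Thus $B_e$ is an infinite prism around $L_e$, and its cross-section, magnified by $1/\eta$, tends to a parallelogram. For small $\eta$, it has four side faces. Adjacent prisms are separated by $\ell_{ee'}$, and opposite prisms lie near skew lines. This proves (i).

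For $e=[v,v']$, choose on each side face of $B_e$ one point within $O(\eta)$ of $2v-v'$ and one within $O(\eta)$ of $2v'-v$. Let $A_e$ consist of these eight points. The points $2v-v'$ and $2v'-v$ lie on no other edge line, which gives (ii).

The plane $\{\ell_{ee'}=0\}$ contains a segment with endpoints in $A_e$ and one with endpoints in $A_{e'}$. As $\eta\to0$, they tend to two segments crossing transversally at the common vertex. So they too cross at an interior point of both. An affine function as in (iii) vanishes at that point, hence on both segments, and is a multiple of $\ell_{ee'}$. The multiple is nonnegative because $\ell_{ee'}>0$ at some point of $A_e$.

For $d>3$, replace $A_e$ by its product with the vertex set of a simplex in $\mathbb R^{d-3}$. Apply the preceding argument at each vertex of that simplex. A function as in (iii) then vanishes on a set spanning $\{\ell_{ee'}=0\}$, and the conclusion is the same. ∎

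### A.4 Proof of Proposition 3.2

After a homothety, all the sets $A_e$ lie in $K$. The twelve hyperplanes of Proposition 3.1 depend on three coordinates, so they determine at most $1+12+66+220=299$ regions. Take the six sets $P_e:=B_e\cap K$ and the nonempty traces on $K$ of the regions outside the prisms. Cutting the latter further, we obtain some $P\in\mathcal C(K,n)$.

For each cell $P_a$ other than the prisms, let $A_a$ consist of one of its points. Let $\mu_0$ give mass $1/n$ to each of the $n$ sets $A_a$, spread uniformly over that set. The only atoms of $\mu_0$ in $\overline B_e$ are the points of $A_e$.

Choose measures $\mu_t$ with smooth positive densities such that $\mu_t(P_a)=1/n$ for all $a$ and $\mu_t\to\mu_0$ weakly as $t\to0$. It suffices to combine bumps inside the cells with a small multiple of a fixed positive density. Fix balls $O_q$ with disjoint closures, centred at the atoms $q$, and define the continuous function
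$$
\phi_t(P'):=\min_e\ \min_{q\in A_e}\ \frac{\mu_t(P'_e\cap O_q)}{\mu_0(\{q\})},\qquad P'\in\mathcal E(\mu_t,n).
$$

We claim that $\phi_t$ omits the value $2/3$ for small $t$. Suppose instead that $\phi_t(P^t)=2/3$ along a sequence $t\to0$. Then $P_e^t$ contains points converging to each $q\in A_e$. By Proposition 3.1(iii), for adjacent $e,e'$, the normalized separators of $(P^t_e,P^t_{e'})$ converge to a positive multiple of $\ell_{ee'}$. So every atom outside $A_e$ has a neighbourhood that $P_e^t$ eventually misses. Consequently,
$$
\sum_{q\in A_e}\mu_t(P^t_e\cap O_q)\longrightarrow\frac1n=\sum_{q\in A_e}\mu_0(\{q\}).
$$
Since $\mu_t(O_q)\to\mu_0(\{q\})$, every ratio in the definition of $\phi_t(P^t)$ tends to 1. This contradiction proves the claim.

For small $t$, the set $\mathcal U:=\{\phi_t>2/3\}$ is therefore open and closed. It contains $P$, because $\phi_t(P)\to1$. Exchanging the labels of two prisms takes every element of $\mathcal U$ out of $\mathcal U$, because $\mu_t(O_q)<\frac43\mu_0(\{q\})$. The power diagrams in $\mathcal E(\mu_t,n)$ form a connected set that is invariant under relabelling. Hence $\mathcal U$ contains none of them. ∎

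### A.5 Proof of Proposition 4.2

We prove a local statement, which will also be used for the cube.

**Lemma B.** *Let $P^\nu\to P$ in $\mathcal C(K,n)$. Suppose that, near a common zero of a regular $x$, eight cells of $P$ coincide with those of $\Psi(x)$. Fix $j$, and choose separators in $P^\nu$ for the six pairs of these cells that have a wall in $\{x_j=0\}$. For large $\nu$, these six separators define the same hyperplane.*

*Proof.* Complete $x$ to a system of affine coordinates. Near the common zero, the six walls $W_s$ are indexed by the sign vectors $s$ of $(x_i)_{i\ne j}$ other than $\pm(\varepsilon_{ji})_{i\ne j}$.

A three-dimensional cube with two antipodal vertices removed is a hexagon. So these sign vectors form a cycle $s^0,\dots,s^5$, with $s^{t+3}=-s^t$, in which consecutive terms differ in one coordinate.

Each wall has an *upper* cell, where $x_j>0$, and a *lower* cell. It shares each of them with one neighbour in the cycle. These two neighbours are different, since the two edges of the matching in any one direction are antipodal. Thus the steps of the cycle are alternately upper and lower.

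By Lemma A, we may scale the separators so that $\ell_s^\nu-x_j$ does not involve $x_j$ and tends to zero. Suppose that they are not all equal along a subsequence. Put $\delta_\nu:=\max_s\|\ell_s^\nu-\ell_{s^0}^\nu\|$, and pass to limits
$$
h_s:=\lim\,(\ell_s^\nu-\ell_{s^0}^\nu)/\delta_\nu .
$$
These are affine functions of the coordinates other than $x_j$, and they are not all equal.

Let $s,s'$ differ in coordinate $i$ and share their upper cell. By Lemma A, every $p\in W_s$ is a limit of points $p^\nu$ in the closures of both cells of $P^\nu$ corresponding to $W_s$. There, $\ell_s^\nu(p^\nu)=0\le\ell_{s'}^\nu(p^\nu)$. Hence $h_{s'}\ge h_s$ on $W_s$ and, symmetrically, $h_{s'}\le h_s$ on $W_{s'}$. It follows that
$$
h_{s'}-h_s=r\,s_i\,x_i\quad\text{for some } r\ge0 .
$$
If they share their lower cell, the same argument gives $h_{s'}-h_s=-r\,s_i\,x_i$ with $r\ge0$.

Steps $t$ and $t+3$ change the same coordinate, starting from opposite signs. One of them is upper and the other lower. Their increments are therefore multiples of the same $x_i$, with the same sign. The six increments sum to zero, and the three coordinates involved are independent. So every increment vanishes, a contradiction. ∎

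Now let $P^\nu\to\Psi(x)$ with $x\in R$. Lemmas A and B give $x^\nu\to x$ such that each cell of $P^\nu$ lies in the corresponding cell of $\Psi(x^\nu)$. By $(*)$, $P^\nu=\Psi(x^\nu)$.

Also, if $\Psi(x')=\Psi(x)$ with $x'\in M$, then $x'_j$ separates two cells having a wall in $\{x_j=0\}$. Hence $x'=x$ in $M$. As $\Psi$ is continuous, it is an open embedding on $R$.

Finally, take two walls that are consecutive in the cycle and share their upper cell. In a power diagram, the sites of the three cells involved would lie on a line parallel to $\nabla x_j$. But the two lower cells have a wall in some $\{x_i=0\}$, $i\ne j$, so the difference of their sites would be parallel to $\nabla x_i$. This is impossible. ∎

### A.6 Proof of Proposition 4.3

Write $K=\prod_k I_k$, with coordinates $w_k$. Let $\Delta$ be the open simplex of dimension 7, and let $U\subset M$ be the open set on which all eight sets $\Psi_{k,\sigma}$ are nonempty. The vector $m(x)$ of their $\mu$-masses is continuous on $M$, and $U=m^{-1}(\Delta)$.

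**Step 1: a submanifold of $R$.** Let $\Sigma\subset R$ consist of the quadruples
$$
x_j=\sum_k\varepsilon_{kj}y_k,\qquad y_k=\alpha_k(w_k-z_k),\quad\alpha_k>0,\quad z_k\in I_k,\quad k=1,\dots,4 .
$$
The four hyperplanes smoothly determine $z$ and the ratios of the $\alpha_k$. So $\Sigma$ is an embedded submanifold of dimension 7.

Let $\gamma$ be the standard Gaussian measure, and put
$$
\tau_{k,\sigma}:=\int_K(\sigma y_k)_+\,d\gamma,
$$
scaling $y$ so that these eight numbers sum to one. As $z_k$ runs through $I_k$, the ratio $\tau_{k,+}/\tau_{k,-}$ decreases strictly from $\infty$ to $0$. Hence $\tau:\Sigma\to\Delta$ is a homeomorphism.

**Step 2: the map $m:\Sigma\to\Delta$ is proper and has degree one modulo 2.** Since $\varepsilon\varepsilon^\top=3I$,
$$
\sum_{j\ne k}|x_j|=3\sigma y_k\quad\text{on }\Psi_{k,\sigma}(x). \tag{A.1}
$$
Take a sequence leaving every compact subset of $\Sigma$. Along a subsequence, $y\to y^*\ne0$, and some $y^*_k$ does not change sign on $K$. There are two cases.

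- Some $y_k^*$ is nonzero with constant sign $-\sigma$. Then $\tau_{k,\sigma}\to0$, and $m_{k,\sigma}\to0$ by (A.1).
- Otherwise, some $y_k^*$ is zero and some $y^*_l$ is nonconstant. For $j\notin\{k,l\}$, the limit $x_j^*$ is nonconstant. By (A.1), $\Psi_{k,+}\subset\{|x_j|\le3|y_k|\}$, so both $\tau_{k,+}$ and $m_{k,+}$ tend to zero.

In either case, $\tau$ and $m$ approach a common facet of the simplex. The linear homotopy between them is therefore proper, which proves the claim.

**Step 3: the class $u$.** By Step 2, $\Sigma$ is closed in $U$, and $S:=\Psi(\Sigma)$ is closed in $\mathcal C:=\mathcal C(K,8)$. By Proposition 4.2 and excision,
$$
H^{4d-7}(\mathcal C,\mathcal C\setminus S)\cong H^{4d-7}(R,R\setminus\Sigma).
$$
Let $u\in H^{4d-7}(\mathcal C)$ be the image of the Thom class of $\Sigma$. It does not depend on $\mu$. It vanishes on $\mathcal C\setminus S$, which contains all power diagrams. This proves (i).

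We saw in Section A.5 that $\Psi^{-1}(S)=\Sigma$. So $\Psi^*u$ is the Poincaré dual of $\Sigma$ in the manifold $U$. Let $b$ be the centre of $\Delta$, let $v$ generate $H^7(\Delta,\Delta\setminus\{b\})$, and let $Z:=m^{-1}(b)$, a compact subset of $U$. Then $m^*v\in H^7(U,U\setminus Z)$ and, by Step 2,
$$
\langle\Psi^*u\smile m^*v,[U]\rangle=\langle m^*v,[\Sigma]\rangle=1 .
$$

Suppose that $u$ vanished on $\mathcal E(\mu,8)\supseteq\Psi(Z)$. Then $\Psi^*u$ would vanish on $Z$. By tautness (Spanier, 1966, Section 6.6), it would vanish on a neighbourhood of $Z$. By excision, the cup product would be zero. This proves (ii).

For both spaces, $\iota^*$ is onto by Proposition 2.2 and has a nonzero kernel in degree $4d-7$. Their cohomology in this degree thus has larger dimension than that of $\mathcal F(d,8)$. ∎

### A.7 Proof of Proposition 5.1

Write $x_1,\dots,x_4$ for the coordinates, and suppose that equipartitions $P^\nu\ne P^*$ converge to $P^*$.

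**Step 1: reduction to sixteen hyperplanes.** Near every interior vertex of the grid, $P^*$ is a copy of the partition of Definition 4.1. So Lemma B applies there. Every wall touches an interior vertex, and two neighbouring vertices in a grid hyperplane touch three common walls of that hyperplane. Hence, for large $\nu$, all walls in $\{x_j=s\}$, $s\in\{\pm\frac12,\pm\frac32\}$, move to one hyperplane
$$
x_j=s+A_j(s)+\sum_{l\ne j}B_{jl}(s)\,x_l .
$$
By $(*)$, $P^\nu$ consists of the rods of this perturbed grid.

Set $A_j$ and $B_{jl}$ to zero at $\pm5/2$, and interpolate them linearly. Denote their slopes on the unit interval centred at $q$ by $\alpha_j(q)$ and $\beta_{jl}(q)$. Each of these functions sums to zero over $q\in\{-2,\dots,2\}$. Write $h=(\alpha,\beta)$. The parameters $h^\nu$ of $P^\nu$ are nonzero and tend to zero.

**Step 2: expansion of the volumes.** Consider a rod of direction $k$ with centre $p$, so that $p_k=0$. Its perturbation is the image of the original rod under the map $u\mapsto x$ given by $x_k=u_k$ and
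$$
x_j=u_j+A_j(u_j)+\sum_{l\ne j}B_{jl}(u_j)\,x_l,\qquad j\ne k .
$$
The Jacobian of this map is
$$
\prod_{j\ne k}\Big(1+\alpha_j(p_j)+\sum_{l\ne j}\beta_{jl}(p_j)x_l\Big)\Big/\det\big(I-(B_{jl}(u_j))_{j,l\ne k}\big),
$$
where $B_{jj}=0$. Put
$$
g_j(u):=\alpha_j(p_j)+\sum_{l\ne j}\beta_{jl}(p_j)u_l,\qquad H_j(u):=A_j(u_j)+\sum_{l\ne j}B_{jl}(u_j)u_l .
$$
The volume of the perturbed rod is then $5+Lh+Q(h)+O(|h|^3)$, where
$$
Lh=5\sum_{j\ne k}g_j(p),\qquad
Q(h)=\int_{\rm rod}\ \sum_{\substack{j<l\\ j,l\ne k}}\big(g_jg_l+B_{jl}B_{lj}+\beta_{jl}H_l+\beta_{lj}H_j\big)\,du . \tag{A.2}
$$

View $Lh$ and $Q(h)$ as vectors indexed by the rods. Let $h$ be a limit point of $h^\nu/|h^\nu|$. All the volumes equal 5, so $Lh=0$. Moreover, $\Lambda Q(h)=0$ for every linear form $\Lambda$ such that $\Lambda L=0$. We show that this forces $h=0$, contradicting $|h|=1$.

**Step 3: the kernel of $L$.** Write $Df(q):=f(q+2)-f(q)$. Such differences preserve (5.1). Since the columns of $\varepsilon$ are orthogonal, all four parities of $(p_j,p_l)$ occur among the rods of direction $k\notin\{j,l\}$.

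Taking the mixed difference of $Lh=0$ in $p_j$ and $p_l$ gives $D\beta_{jl}(q)+D\beta_{lj}(q')=0$ for all $q,q'\in\{-2,-1,0\}$. As $\beta_{jl}$ sums to zero,
$$
\beta_{jl}(q)=\omega_{jl}\,q+\gamma_{jl}\,c(q),\qquad \omega_{jl}=-\omega_{lj},\qquad c(q):=\frac{5\chi(q)-1}{2}\in\{2,-3\}.
$$
The terms in $\omega$ cancel in $Lh$. A single difference in $p_j$ now gives, for every $k\ne j$,
$$
D\alpha_j(p_j)=-2\sum_{l\ne j,k}\gamma_{lj}\,c(p_l),\qquad\text{where }\chi(p_l)=\chi(p_j)\,\varepsilon_{kj}\varepsilon_{kl}.
$$
The left side does not depend on $k$.

Adding the equations for the two parities of $p_j$ shows that $\sum_{l\ne j,k}\gamma_{lj}$ does not depend on $k$. Hence $\gamma_{lj}=\gamma_j$ for all $l\ne j$. Subtracting them shows that $\gamma_j\,\varepsilon_{kj}\sum_{l\ne j}\varepsilon_{kl}$ does not depend on $k$ either. For $j\le3$, the factor multiplying $\gamma_j$ is 2 when $k=4$, and is at most 0 otherwise. Therefore $\gamma_1=\gamma_2=\gamma_3=0$.

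It follows that $D\alpha_j=0$ for $j\le3$ and that $D\alpha_4=2\gamma_4$. Thus $\alpha_j=a_jc$ for $j\le3$, and $\alpha_4(q)=\gamma_4q+a_4c(q)$. The equation $Lh=0$ reduces to $\sum_{j\ne k}a_jc(p_j)=0$. Subtracting its two versions in (5.1) gives $\varepsilon a=0$, so $a=0$. Only $\omega$ and $\gamma_4$ remain.

**Step 4: $\omega=0$.** Fix $j\ne l$. Choose a direction $k\notin\{j,l\}$ having rods with $p_j$ and $p_l$ both even, and fix an admissible value of the remaining coordinate. On the resulting nine rods, let $\Lambda$ be the second difference in $p_j$ followed by the second difference in $p_l$. Every term of $L$ is affine in $p_j$ or in $p_l$, so $\Lambda L=0$.

In (A.2), substitute $u=p+\xi$ and fix $\xi$. For $p_j\in\{-2,0,2\}$, the functions $\alpha_j$ and $\beta_{ji}$ are affine in $p_j$. The functions $A_j(u_j)$ and $B_{ji}(u_j)$ are quadratic in $p_j$, the latter with leading coefficient $\omega_{ji}/2$. The same holds for $l$.

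Summands involving the remaining index have total degree at most three in $(p_j,p_l)$, so $\Lambda$ annihilates them. In the summand indexed by $\{j,l\}$, the four terms contribute to the coefficient of $p_j^2p_l^2$ a total of
$$
\omega_{jl}\,\omega_{lj}\Big(1+\frac14+\frac12+\frac12\Big)=-\frac94\,\omega_{jl}^2 .
$$
Hence $\Lambda Q(h)$ is a nonzero multiple of $\omega_{jl}^2$, and $\omega_{jl}=0$.

**Step 5: $\gamma_4=0$.** The rods of direction 4 are the 27 with $p_1,p_2,p_3$ even and the 8 with $p_1,p_2,p_3$ odd. Let $\Lambda$ be three times the average over the former plus twice the average over the latter. In $\Lambda L$, the terms in $\beta$ vanish by the symmetry $p_l\mapsto-p_l$. The terms in $\alpha$ give $5\sum_{j\le3}\sum_q\alpha_j(q)=0$. Thus $\Lambda L=0$.

On these rods, we now have $\beta_{jl}=B_{jl}=0$ for $j,l\le3$, and $g_j=\gamma_4\,c(p_1)\,u_4$. So
$$
Q(h)=3\gamma_4^2\,c(p_1)^2\int_{-5/2}^{5/2}u_4^2\,du_4 .
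$$
The equation $\Lambda Q(h)=0$ gives $\gamma_4=0$. Hence $h=0$, the desired contradiction. ∎
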